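\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amssymb,microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\T}{\mathsf T}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\ketbra}[2]{\lvert #1\rangle\langle #2\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{strategy}{Strategy}

\title{Linear entanglement and quasi-polynomial messages suffice for $f$-routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In $f$-routing, two separated parties hold $n$-bit strings $x$ and $y$ and must deliver an unknown qubit to the party named by $f(x,y)$, using prior entanglement and a single simultaneous exchange. Bogner showed that $2n+2$ EPR pairs are enough for every $f$ if one message is exponentially long, and asked whether linear entanglement is compatible with subexponential messages. This paper shows that it is, for any constant error: $O(n)$ EPR pairs and messages of $2^{O(\log^2n)}$ qubits suffice for every function. A second strategy uses $O(n\log^3n)$ EPR pairs and messages of $O(n^2\log^4n)$ qubits. It improves both costs of the signed-cycle protocol, the best previous polynomial strategy, which uses $O(n^4\log n)$ of each. Reducing the error to $\eps$ multiplies all costs by $O(\log(1/\eps))$. Both strategies come from one reduction, in which Alice plays the client and the servers of a private information retrieval scheme on a register of her own.
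\end{abstract}

\maketitle

\section{Introduction}

In position verification~\cite{cgmo}, a prover demonstrates its location by answering challenges in time. Routing protocols~\cite{tagging,gardenhose} are attractive because the honest prover handles only one qubit: it receives the qubit and two strings $x,y\in\{0,1\}^n$, and it forwards the qubit in the direction given by a Boolean function $f(x,y)$. Enough entanglement always lets two attackers at other locations imitate this prover~\cite{nogo}. The security of the protocol is therefore a question about the cost of the cheapest attack.

That attack is a solution to $f$-routing. Alice holds $x$ and the qubit, Bob holds $y$, and they may use a state distributed beforehand. After one simultaneous exchange of messages, the qubit must be with Alice if $f(x,y)=0$ and with Bob if $f(x,y)=1$. A strategy has two costs, the size of the shared state and the length of the messages. Section~\ref{sec:model} gives the definition.

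The upper bounds for general $f$ have changed quickly. Every classical protocol for conditional disclosure of secrets yields a strategy~\cite{relating}. This makes both costs $2^{O(\sqrt{n\log n})}$ by~\cite{lvw}, and $2^{O(\log^2n)}$ by the recent work of Ball, Podolskii and Prior~\cite{bpp}. Bogner~\cite{linear} reduced the shared state to $2n+2$ EPR pairs, with a message of $2^{n+1}+1$ qubits. The signed-cycle protocol, an AI-generated construction presented by May~\cite{cycle}, allows a small error and makes both costs $O(n^4\log n)$. The published lower bounds on the shared state alone are linear when recovery is perfect for one value of $f$~\cite{ranklower,cdsrouting}, and logarithmic otherwise~\cite{robustlog}. If all qubits of the attackers are counted, a random function needs $\Omega(n)$ of them~\cite{bcs}. Bogner asked whether every function can be routed with $O(n)$ EPR pairs and messages of subexponential length.

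\subsection{Every function routes with little entanglement and short messages}

This paper answers the question positively when a small error is allowed. It also shows that polynomial messages cost only a polylogarithmic factor in entanglement.

\begin{theorem}[Short messages]\label{thm:main}
Let $n\ge2$, let $0<\eps\le1/2$, and let $f:\{0,1\}^n\times\{0,1\}^n\to\{0,1\}$ be arbitrary. There are two strategies for $f$-routing with error at most $\eps$ on every input pair.
\begin{enumerate}
\item The first uses $O(n\log(1/\eps))$ EPR pairs, and Alice sends $2^{O(\log^2n)}\log(1/\eps)$ qubits.
\item The second uses $O(n\log^3n\,\log(1/\eps))$ EPR pairs, and Alice sends $O(n^2\log^4n\,\log(1/\eps))$ qubits.
\end{enumerate}
In both, Bob's message is classical and has $O(1)$ bits per EPR pair. All implied constants are absolute.
\end{theorem}

The table compares the bounds at constant error. The first strategy keeps the order of the entanglement in~\cite{linear} and shortens the message from exponential to quasi-polynomial. The second improves both costs of~\cite{cycle}, with the same dependence on $\eps$.

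\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Strategy & Shared state & Messages & Recovery\\
\hline
\cite{relating} with \cite{bpp} & $2^{O(\log^2n)}$ & $2^{O(\log^2n)}$ & perfect\\
Bogner \cite{linear} & $2n+2$ & $\Theta(2^n)$ & perfect\\
Signed cycle \cite{cycle} & $O(n^4\log n)$ & $O(n^4\log n)$ & with error\\
Theorem~\ref{thm:main}(1) & $O(n)$ & $2^{O(\log^2n)}$ & with error\\
Theorem~\ref{thm:main}(2) & $O(n\log^3n)$ & $O(n^2\log^4n)$ & with error\\
\hline
\end{tabular}
\end{center}

Bogner's result left the possibility that routing protocols stay secure against far more than $n$ EPR pairs once the attackers' messages are limited to polynomial length. By the second strategy, such a limit gains at most a factor $O(\log^3n)$. The registers of that strategy hold $O(n^2\log^4n)$ qubits in total, which also caps the lower bounds that count every qubit.

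\subsection{The price is a small error}

The new strategies do not recover the qubit perfectly, and their constants are large and not optimized. For perfect recovery, the bounds of~\cite{linear} are not improved here.

The exact mechanism of~\cite{linear} cannot simply be run on a shorter register. It needs unitaries $X_a$ and $V_b$ that anticommute when $f(x,a+b)=0$ and commute otherwise. Suppose that they act on $w$ qubits and that $f(x,\cdot)$ has exactly one zero. The $2^{2^n}$ products of subsets of the $V_b$ then have distinct sign patterns under conjugation by the $X_a$. They are therefore linearly independent, which forces $4^w\ge2^{2^n}$, that is, $w\ge2^{n-1}$. We replace the commutation relation by a longer relation that fits on a short register. This is where the error enters.

\subsection{The idea: Alice plays both sides of a retrieval scheme}

The starting point is the measurement of~\cite{linear}. With $n+1$ EPR pairs, Bob can leave Alice in a superposition of two branches. She holds a random string $a$ in one branch and $b=a+y$ in the other. The value $f(x,y)$ is then entry number $a$ of the table $c\mapsto f(x,b+c)$. One branch knows the index, and the other knows the table.

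This is the setting of private information retrieval. In a scheme with $k$ servers, a client turns the index into $k$ correlated random queries, and the servers' answers add up to the entry. Earlier strategies put the client's randomness into the shared state. Here Alice keeps it in a register that she prepares herself, together with a counter modulo $k$. In the first branch she acts as the client, with a permutation $U$ that moves from each query to the next. In the second she acts as the servers, with a diagonal unitary $V$ that writes the answer into the phase. Then $(UV)^k$ is a phase that encodes $f(x,y)$. Running a retrieval scheme on a register with arbitrary contents in this way is an idea from catalytic computation~\cite{cookmertz,catalytic}.

Alice applies only $U^{-1}$ or $V$, once. This leaves her with a qubit $(\ket0+\lambda\ket1)/\sqrt2$, where $\lambda$ is a random eigenvalue of $\pm UV$ that either party can learn after the exchange. The value $\lambda=1$ occurs only if $f(x,y)=1$. To disclose a key bit, Alice adds faint noise to many such qubits when the bit is $1$. The noise is visible where $\lambda=1$ and is hidden everywhere else. Detecting a phase around a cycle by hiding pulses in noise is the principle of the signed-cycle protocol~\cite{cycle}. There the cycle has length about $n$, and every query is part of the shared state. Here each qubit costs $n+1$ EPR pairs however long the queries are, and $O(k^3)$ qubits suffice.

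It remains to choose the retrieval scheme. The scheme of~\cite{bpp} gives $k=4$ and quasi-polynomial queries. For polynomial queries, we adapt the degree reduction of~\cite{bpp} so that each of its $O(\log n)$ stages has its own server.

\section{Routing model}\label{sec:model}

This section recalls the model of~\cite{linear} and adds error to it. A strategy begins with a state shared by Alice and Bob that is independent of all inputs. Alice gets $x\in\{0,1\}^n$ and a qubit $Q$, and Bob gets $y\in\{0,1\}^n$. Each applies an arbitrary local operation and sends part of the output to the other, and the two messages cross. The selected party, Alice for $f(x,y)=0$ and Bob for $f(x,y)=1$, then applies a local operation and outputs a qubit.

For each input pair, this defines a channel $\Lambda_{x,y}$ from $Q$ to the output qubit. The strategy has \emph{error at most $\eps$} if $\frac12\|\Lambda_{x,y}-\mathrm{id}\|_\diamond\le\eps$ for all $x$ and $y$. We also use the \emph{entanglement fidelity} $\bra\Phi(\Lambda_{x,y}\otimes\mathrm{id})(\ketbra\Phi\Phi)\ket\Phi$, where $\ket\Phi=(\ket{00}+\ket{11})/\sqrt2$ is an EPR pair. A classical bit in Alice's message counts as one qubit. As in~\cite{linear,cycle}, the local operations need not be efficient.

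\section{The strategy}\label{sec:protocol}

This section builds a strategy with small constant error from any retrieval scheme of a simple form. Section~\ref{sec:proof} analyses it, reduces the error to $\eps$, and supplies the two schemes.

\subsection{Notation}\label{subsec:notation}

Logarithms are to base $2$. We identify $\{0,1\}^n$ with $\F_2^n$ and write $\ell\cdot y$ for the inner product. Let $\ket\pm=(\ket0\pm\ket1)/\sqrt2$. The maximally entangled state $\ket\Omega_{WW'}$ of two registers is the uniform superposition of the vectors $\ket w\ket w$. It satisfies $(I\otimes M^\T)\ket\Omega=(M\otimes I)\ket\Omega$ for every matrix $M$.

We encrypt the qubit as in~\cite{linear}. For $z\in\{0,1\}^2$, let $P_z=X^{z_1}Z^{z_2}$, where $X$ and $Z$ are the Pauli operators. Alice prepares $\ket\Phi_{TC}$ and applies to $QT$ the \emph{Bell-basis change}, which maps $(I\otimes P_z)\ket\Phi$ to the basis state $\ket z$ of two \emph{key qubits} $K_1K_2$. By the teleportation identity~\cite{teleportation}, an input $\ket\psi$ becomes
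\begin{equation}\label{eq:teleport}
 \frac12\sum_{z\in\{0,1\}^2}\ket z_{K_1K_2}\otimes P_z\ket\psi_C .
\end{equation}
The holder of $C$ can decrypt once he knows $z$. As long as the state is \eqref{eq:teleport}, Alice can instead undo the Bell-basis change and get $\ket\psi$ back in $Q$.

\subsection{Lookup schemes}\label{subsec:lookup}

A \emph{lookup scheme} with $k$ queries consists of an integer $p\ge2$, a finite set $\Gamma$, and bijections $\pi_{j,a}:\Gamma\to\Gamma$ for $j\in\Z_k$ and $a\in\{0,1\}^n$, with the following property. For every table $g:\{0,1\}^n\to\{0,1\}$ there are functions $h^g_j:\Gamma\to\Z_p$ such that
\begin{equation}\label{eq:lookup}
 \sum_{j\in\Z_k}h_j^g\bigl(\pi_{j,a}(\rho)\bigr)=g(a) \pmod p
 \qquad\text{for all }a\in\{0,1\}^n,\ \rho\in\Gamma .
\end{equation}
The \emph{length} of the scheme is $\log|\Gamma|$. For uniformly random $\rho$, each query $\pi_{j,a}(\rho)$ is uniform, so this is a $k$-server retrieval scheme. We may assume that $k$ is even, by adding a query with the identity map and answer $0$.

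\begin{theorem}[Reduction]\label{thm:reduction}
Given a lookup scheme with $k$ queries, every $f$ has a strategy with error at most $\eps\le1/2$ that uses $O(k^3n\log(1/\eps))$ EPR pairs. Alice sends $O\bigl(k^3(n+\log(k|\Gamma|))\log(1/\eps)\bigr)$ qubits, and Bob sends $O(1)$ classical bits per EPR pair.
\end{theorem}

The length of the scheme affects only Alice's message. From here to the end of Section~\ref{subsec:amplify}, we fix a lookup scheme with $k$ even.

\subsection{Operators whose spectrum depends on \texorpdfstring{$f$}{f}}\label{subsec:work}

Let $\theta=2\pi\lfloor p/2\rfloor/p$. This angle lies in $[2\pi/3,\pi]$, and $e^{i\theta h}$ is well defined for $h\in\Z_p$. A \emph{work register} has the basis $\ket{j,\rho}$ with $j\in\Z_k$ and $\rho\in\Gamma$. For strings $a$ and $b$, define two unitaries on it by
\begin{equation}\label{eq:UV}
 U_a\ket{j,\pi_{j,a}(\rho)}=\ket{j+1,\pi_{j+1,a}(\rho)},
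 \qquad
 V_{x,b}\ket{j,\rho}=e^{i\theta h_j^{g}(\rho)}\ket{j,\rho},
\end{equation}
where $g$ is the table $g(c)=1-f(x,b+c)$.

\begin{lemma}[Spectrum]\label{lem:spectrum}
For all $x,y,a$ and either sign, the eigenvalues of $\pm U_aV_{x,a+y}$ are the $k$ solutions of
\begin{equation}\label{eq:roots}
 \lambda^k=
 \begin{cases}
 e^{i\theta}, & f(x,y)=0,\\
 1, & f(x,y)=1,
 \end{cases}
\end{equation}
each with multiplicity $|\Gamma|$.
\end{lemma}

\begin{proof}
Fix $\rho$. On the $k$ vectors $\ket{j,\pi_{j,a}(\rho)}$, the operator $U_aV_{x,a+y}$ acts as a cyclic shift with a phase at each step. By \eqref{eq:lookup}, the product of these phases is $e^{i\theta g(a)}$, where $g(a)=1-f(x,a+y+a)=1-f(x,y)$. The characteristic polynomial on their span is therefore $\lambda^k-e^{i\theta g(a)}$. The sign multiplies the product by $(\pm1)^k=1$. These $|\Gamma|$ spans decompose the register.
\end{proof}

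\subsection{The steps of the strategy}\label{subsec:steps}

Put
\begin{equation}\label{eq:parameters}
 \eta=\frac1{1600k^2},\qquad m=9600k^3 .
\end{equation}
Each key qubit $K_i$ has a block of $m$ \emph{probes}. A probe has its own $n+1$ EPR pairs, whose halves form Alice's register $L$ and Bob's register $R$. The first qubit of $L$ is the \emph{signal} $S$, and the other $n$ qubits are the \emph{address}. A probe also has two work registers $W$ and $W'$, a qutrit $A$, and a qubit $B$ called the \emph{flag}. For a bit $z$, define an isometry $G_z$ from $S$ to $AB$ by
\begin{equation}\label{eq:G}
 G_z\ket+=\sqrt{1-z\eta}\,\ket0_A\ket0_B+\sqrt{z\eta}\,\ket1_A\ket1_B,
 \qquad
 G_z\ket-=\ket2_A\ket1_B .
\end{equation}
The flag thus reports whether the signal is $\ket-$, except that for $z=1$ it is also raised at random with probability $\eta$.

For a complex number $\lambda$ of modulus one, write $c_\pm=(1\pm\lambda)/2$, so that
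\[
 \frac{\ket0+\lambda\ket1}{\sqrt2}=c_+\ket++c_-\ket- .
\]
For $\lambda\ne1$, let $Y_\lambda$ be a unitary on $A$ that fixes $\ket0$ and maps $\sqrt\eta\,c_+\ket1+c_-\ket2$ to a positive multiple of $c_-\ket2$.

\begin{strategy}\label{prot:router}
The shared state consists of the $2m(n+1)$ EPR pairs of the probes.

\smallskip\noindent\emph{Bob before the exchange.} In each probe, he measures $R$ in the basis of~\cite{linear},
\begin{equation}\label{eq:bob-basis}
 \frac{\ket{0,a}+(-1)^v\ket{1,a+y}}{\sqrt2},\qquad a\in\{0,1\}^n,\ v\in\{0,1\}.
\end{equation}
He announces $y$ and all outcomes $(a,v)$.

\smallskip\noindent\emph{Alice before the exchange.}
\begin{enumerate}
\item She encrypts $Q$ as in \eqref{eq:teleport}.
\item In each probe, she prepares $\ket\Omega_{WW'}$. Controlled by $L$, she applies $U_c^{-1}$ to $W$ if $L$ is $\ket{0,c}$, and $V_{x,c}$ if $L$ is $\ket{1,c}$. She measures the address in the Hadamard basis, with outcome $\ell\in\{0,1\}^n$, and leaves the signal unmeasured.
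\item In each probe of block $i$, she applies $\sum_{z\in\{0,1\}}\ketbra zz_{K_i}\otimes G_z$ to $K_iS$.
\item She sends $C$ and the registers $W$ and $B$ of all probes, and she announces $x$ and all outcomes $\ell$.
\end{enumerate}

\smallskip\noindent\emph{Recovery.} For each probe, both parties can now write down the unitary
\begin{equation}\label{eq:H}
 H=(-1)^{v+\ell\cdot y}\,U_aV_{x,a+y}
\end{equation}
and its spectral projectors $\Pi_\lambda$.
\begin{itemize}
\item If $f(x,y)=0$, Alice measures each $W'$ with the projectors $\Pi_\lambda^\T$. In a probe of block $i$ with outcome $\lambda$, she applies $Y_\lambda$ to $A$, controlled by $K_i$ being $\ket1$. She then undoes the Bell-basis change and outputs $Q$.
\item If $f(x,y)=1$, Bob measures each $W$ with the projectors $U_a^{-1}\Pi_\lambda U_a$, and each flag in the computational basis. He sets $\hat z_i=1$ if some probe of block $i$ has $\lambda=1$ and flag $1$, and $\hat z_i=0$ otherwise. He applies $P_{\hat z}^\dagger$ to $C$ and outputs it.
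\end{itemize}
\end{strategy}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Sections~\ref{subsec:probe} and~\ref{subsec:recoveries} bound the error of Strategy~\ref{prot:router}, and Section~\ref{subsec:amplify} deduces Theorem~\ref{thm:reduction}. Section~\ref{subsec:schemes} constructs the lookup schemes and completes the proof.

\subsection{One probe after the exchange}\label{subsec:probe}

\begin{lemma}[One probe]\label{lem:probe}
Fix $x$, $y$ and the outcomes $a,v,\ell$ of one probe. After Alice's step~(2), the state of $SWW'$ is, up to a sign,
\begin{equation}\label{eq:probe}
 \sum_\lambda\frac{\ket0+\lambda\ket1}{\sqrt2}\otimes\ket{\Omega_\lambda},
 \qquad
 \ket{\Omega_\lambda}=(U_a^{-1}\Pi_\lambda\otimes I)\ket\Omega .
\end{equation}
Alice's measurement of $W'$ and Bob's measurement of $W$ have the same effect on this state. Either one selects a single term, with $\lambda$ uniformly distributed over the solutions of \eqref{eq:roots}.
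\end{lemma}

\begin{proof}
The vectors \eqref{eq:bob-basis} are real, so Bob's measurement leaves $L$ in the vector that he observed. Alice's controlled unitary produces
\[
 \frac{\ket{0,a}\otimes(U_a^{-1}\otimes I)\ket\Omega+(-1)^v\ket{1,a+y}\otimes(V_{x,a+y}\otimes I)\ket\Omega}{\sqrt2}.
\]
Her outcome $\ell$ removes the address and multiplies the two terms by $2^{-n/2}(-1)^{\ell\cdot a}$ and $2^{-n/2}(-1)^{\ell\cdot(a+y)}$. Up to the sign $(-1)^{\ell\cdot a}$, the normalized state is
\[
 \frac{\ket0\otimes(U_a^{-1}\otimes I)\ket\Omega+\ket1\otimes(U_a^{-1}H\otimes I)\ket\Omega}{\sqrt2}.
\]
Inserting $I=\sum_\lambda\Pi_\lambda$ and $H=\sum_\lambda\lambda\Pi_\lambda$ gives \eqref{eq:probe}.

Bob's projector for an eigenvalue $\mu$ maps $\ket{\Omega_\lambda}$ to $(U_a^{-1}\Pi_\mu\Pi_\lambda\otimes I)\ket\Omega$. Alice's maps it to $(U_a^{-1}\Pi_\lambda\Pi_\mu\otimes I)\ket\Omega$. Both vectors equal $\ket{\Omega_\lambda}$ if $\mu=\lambda$ and vanish otherwise. By Lemma~\ref{lem:spectrum}, the squared norm of $\ket{\Omega_\lambda}$ is $\Tr\Pi_\lambda/(k|\Gamma|)=1/k$.
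\end{proof}

\subsection{The two recoveries}\label{subsec:recoveries}

\begin{lemma}[Constant error]\label{lem:constant}
On every input pair, Strategy~\ref{prot:router} has entanglement fidelity at least $1-1/200$.
\end{lemma}

\begin{proof}
Let $Q$ be half of an EPR pair with a reference qubit $\bar Q$. The measurement of $\lambda$ acts on $W$ or $W'$, so it commutes with step~(3), and we may apply it first. By Lemma~\ref{lem:probe}, the $2m$ outcomes $\lambda$ are independent and uniform over the solutions of \eqref{eq:roots}. Given these outcomes, the work registers are in a product with everything else, and we drop them. The remaining state is
\begin{equation}\label{eq:after}
 \frac12\sum_{z\in\{0,1\}^2}\ket z_{K_1K_2}\otimes(P_z\otimes I)\ket\Phi_{C\bar Q}\otimes
 \bigotimes_{i=1}^2\ \bigotimes_{\text{probes of block }i}\ket{\chi_{z_i,\lambda}}_{AB},
\end{equation}
where each probe has its own $\lambda$ and, by \eqref{eq:G},
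\[
 \ket{\chi_{z_i,\lambda}}=\sqrt{1-z_i\eta}\,c_+\ket0\ket0+\bigl(\sqrt{z_i\eta}\,c_+\ket1+c_-\ket2\bigr)\ket1 .
\]

\smallskip\noindent\emph{Alice recovers when $f(x,y)=0$.} Here $\lambda\ne1$. Put $q=|c_-|^2>0$ and $q'=q+\eta(1-q)$. The definition of $Y_\lambda$ gives
\[
 F_\lambda:=\bra{\chi_{0,\lambda}}(Y_\lambda\otimes I)\ket{\chi_{1,\lambda}}=(1-q)\sqrt{1-\eta}+\sqrt{qq'}\in[0,1].
\]
Since $1-\sqrt{1-\eta}\le\eta$ and $\sqrt{q'}-\sqrt q\le(q'-q)/\sqrt q$,
\begin{align*}
 2(1-F_\lambda)&=(1-q)\bigl(1-\sqrt{1-\eta}\bigr)^2+\bigl(\sqrt{q'}-\sqrt q\bigr)^2\\
 &\le\eta^2(1-q)+\frac{\eta^2(1-q)^2}{q}\le\frac{\eta^2}{q}.
\end{align*}
The possible eigenvalues are $\lambda=e^{i(\theta+2\pi j)/k}$ for $0\le j<k$, and for them $q=\sin^2\bigl(\frac{\theta}{2k}+\frac{\pi j}k\bigr)$. Differentiating the logarithm of $\sin(kt)=2^{k-1}\prod_j\sin(t+\pi j/k)$ twice gives
\[
 \sum_{j=0}^{k-1}\frac1{\sin^2(t+\pi j/k)}=\frac{k^2}{\sin^2(kt)} .
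\]
With $t=\theta/(2k)$ and $\sin^2(\theta/2)\ge3/4$, the mean of $1/q$ is at most $4k/3$. The mean of $1-F_\lambda$ is therefore at most $2k\eta^2/3$. Let $F^{(i)}$ be the product of the numbers $F_\lambda$ over block $i$. By \eqref{eq:parameters},
\begin{equation}\label{eq:mean}
 \mathbb E\bigl[1-F^{(i)}\bigr]\le\frac23\,mk\eta^2=\frac1{400}.
\end{equation}

Call \emph{ideal} the state obtained from \eqref{eq:after} by replacing every $\ket{\chi_{z_i,\lambda}}$ with $\ket{\chi_{0,\lambda}}$. In the ideal state the probes factor out, so undoing the Bell-basis change leaves exactly $\ket\Phi$ in $Q\bar Q$. After Alice's controlled operations, the actual state has overlap
\[
 \frac{1+F^{(1)}}2\cdot\frac{1+F^{(2)}}2\ \ge\ 1-\frac{1-F^{(1)}}2-\frac{1-F^{(2)}}2
\]
with the ideal state. The fidelity of $Q\bar Q$ with $\ket\Phi$ is at least the square of this overlap, and hence at least $1-(1-F^{(1)})-(1-F^{(2)})$. By \eqref{eq:mean}, its mean is at least $1-1/200$.

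\smallskip\noindent\emph{Bob recovers when $f(x,y)=1$.} Bob does not hold the key qubits, so his output is unchanged if we measure them and fix $z$. A probe has $\lambda=1$ with probability $1/k$, and then $c_-=0$ and its flag is $1$ with probability $z_i\eta$. If $z_i=0$, Bob therefore always sets $\hat z_i=0$. If $z_i=1$, he errs with probability
\[
 (1-\eta/k)^m\le e^{-m\eta/k}=e^{-6}<1/400 .
\]
Thus $\hat z=z$ with probability at least $1-1/200$, and in that case $C\bar Q$ ends in the state $\ket\Phi$.
\end{proof}

\subsection{Reducing the error}\label{subsec:amplify}

We use an error-correcting code, as was done for conditional disclosure of secrets in~\cite{cdqs}. Calderbank and Shor~\cite{css} showed that quantum codes of length $r$ that correct $t$ errors exist with asymptotic rate $1-2H_2(2t/r)$, where $H_2$ is the binary entropy. This rate is positive for $t/r=1/20$. For all sufficiently large $r$, one qubit can therefore be encoded in $r$ qubits so that any $\lfloor r/20\rfloor$ errors are corrected.

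\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Modify Strategy~\ref{prot:router} so that Alice first applies a uniformly random $P_z$ to $Q$ and announces it, and the selected party undoes it at the end. This twirl turns $\Lambda_{x,y}$ into a Pauli channel whose probability of no error is the entanglement fidelity of $\Lambda_{x,y}$. By Lemma~\ref{lem:constant}, an error occurs with probability at most $1/200$.

Alice encodes $Q$ in the code of length $r$, and the parties route each code qubit with an independent copy of the modified strategy. All copies have the same inputs $x$ and $y$, so all code qubits reach the selected party, who decodes. With $j=\lfloor r/20\rfloor+1$, the probability of $j$ or more errors is at most
\[
 \binom rj200^{-j}\le\Bigl(\frac{20e}{200}\Bigr)^j\le2^{-r/20}.
\]
Otherwise the decoding is exact. The resulting channel is a mixture that gives weight at least $1-2^{-r/20}$ to the identity, so $r=O(\log(1/\eps))$ gives error at most $\eps$.

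\smallskip\noindent\emph{Resources.} One copy uses $2m(n+1)$ EPR pairs. Alice sends $1+2m(\lceil\log(k|\Gamma|)\rceil+1)$ qubits and $n+2mn+2$ bits, and Bob sends $n+2m(n+1)$ bits. Since $m=O(k^3)$, multiplying by $r$ gives the stated bounds.
\end{proof}

\subsection{The two lookup schemes}\label{subsec:schemes}

The first scheme comes from the structure theorem of Ball, Podolskii and Prior~\cite[Theorem~11; see also equation~(1) and Section~1.2]{bpp}, which we use in the following form. For every $n$ there are a prime $p$, an integer $N$, a finite set $\Gamma_0$, bijections $\tau_a$ of $\Gamma_0$ for $a\in\{0,1\}^n$, and vectors $e(a,\rho)\in\F_p^N$, such that $\log|\Gamma_0|$ and $N\log p$ are $2^{O(\log^2n)}$ and the following holds. For every table $g$ there are functions $h_g:\Gamma_0\to\F_p$ and $c_g:\Gamma_0\to\F_p^N$ with
\begin{equation}\label{eq:bpp}
 g(a)=h_g\bigl(\tau_a(\rho)\bigr)+e(a,\rho)\cdot c_g(\rho)\qquad\text{for all }a\text{ and }\rho .
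\end{equation}
In their terms, $\rho$ is the shared randomness, $\tau_a(\rho)$ is the prefix, and $e(a,\rho)$ lists the characters of low degree. We have identified the set of prefixes with $\Gamma_0$, which has the same size.

\begin{lemma}[Constantly many queries]\label{lem:few}
There is a lookup scheme with $4$ queries and length $2^{O(\log^2n)}$.
\end{lemma}

\begin{proof}
Let $\Gamma=\Gamma_0\times\F_p^N$. The first three queries map $(\rho,\xi)$ to
\[
 (\tau_a(\rho),\xi),\qquad(\rho,\xi+e(a,\rho)),\qquad(\rho,\xi),
\]
and each is a bijection. On a query $(\rho',\xi')$, the three answers are $h_g(\rho')$, $\xi'\cdot c_g(\rho')$ and $-\xi'\cdot c_g(\rho')$. They add up to $g(a)$ by \eqref{eq:bpp}. The fourth query is the identity and has answer $0$.
\end{proof}

The second scheme works over $\F_2$. Its stages use the masked products of~\cite{bpp}, with the decoder of a linear code in the role of their flat polynomials. For $a\in\F_2^n$, define a map $\sigma_a$ on $\F_2^n\times\F_2^{n\times n}$ by
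\begin{equation}\label{eq:sigma}
 \sigma_a(\alpha,\beta)=(u,w),\qquad u=a+\alpha,\qquad w_{ij}=\beta_{ij}+u_i\alpha_j .
\end{equation}
It is a bijection, because $u$ determines $\alpha$, and $w$ then determines $\beta$. The degree of a function on $\F_2^n$ is the degree of its multilinear polynomial, and $u^I$ denotes $\prod_{i\in I}u_i$.

\begin{lemma}[One stage]\label{lem:stage}
Let $g:\F_2^n\to\F_2$ have degree at most $s\ge1$, and put $d=\lfloor s/9\rfloor$. There is a function $h:\F_2^n\times\F_2^{n\times n}\to\F_2$ such that, for every fixed $(\alpha,\beta)$, the function
\[
 a\mapsto g(a)+h\bigl(\sigma_a(\alpha,\beta)\bigr)
\]
has degree at most $s-d-1$.
\end{lemma}

\begin{proof}
Substituting $a=u+\alpha$ writes $g(a)$ as a sum of monomials $u^I\alpha^J$ with $|I|+|J|\le s$. For fixed $\alpha$, the degree in $u$ equals the degree in $a$. Monomials with $|I|\le s-d-1$ may therefore remain. For each of the others, we construct a function $h_{I,J}(u,w)$ that equals $u^I\alpha^J$ up to terms of degree at most $|I|-d-1$ in $u$, with coefficients that depend only on $(\alpha,\beta)$. The sum of these functions is the required $h$.

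If $J$ is empty, take $h_{I,J}=u^I$. Otherwise $1\le|J|\le d$ and $|I|\ge s-d\ge8d$.

\smallskip\noindent\emph{A code.} There is a linear map $M:\F_2^J\to\F_2^I$ that sends every nonzero vector to a vector of weight more than $2d$. Indeed, for random $M$ the image of a fixed nonzero vector is uniform. Since $2d\le|I|/4$, Hoeffding's inequality shows that this image has weight at most $2d$ with probability at most $e^{-|I|/8}\le e^{-d}$. There are fewer than $2^d$ nonzero vectors, so some $M$ works.

The Hamming balls of radius $d$ around the codewords of $M$ are disjoint. We can thus choose $D:\F_2^I\to\F_2$ such that, for every $\xi\in\F_2^J$, the function $D$ equals $\prod_{j\in J}\xi_j$ on the ball around $M\xi$. Write it as a multilinear polynomial, $D(\zeta)=\sum_{E\subseteq I}D_E\,\zeta^E$.

\smallskip\noindent\emph{The function.} For $i\in I$, let $\hat w_i=\sum_{j\in J}M_{ij}w_{ij}$, and define
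\[
 h_{I,J}(u,w)=\sum_{E\subseteq I}D_E\,\hat w^E\,u^{I\setminus E}.
\]
By \eqref{eq:sigma}, we have $\hat w_i=b_i+u_i\gamma_i$, where $b_i=\sum_{j\in J}M_{ij}\beta_{ij}$ and $\gamma=M(\alpha_j)_{j\in J}$. Neither $b$ nor $\gamma$ depends on $u$. Expanding the products gives
\begin{equation}\label{eq:expand}
 h_{I,J}(u,w)=\sum_{E'\subseteq I}b^{E'}\,u^{I\setminus E'}\,\Delta_{E'},
 \qquad
 \Delta_{E'}=\sum_{E'\subseteq E\subseteq I}D_E\,\gamma^{E\setminus E'} .
\end{equation}
The number $\Delta_{E'}$ is the coefficient of $\zeta^{E'}$ in the multilinear polynomial $D(\gamma+\zeta)$. By M\"obius inversion over $\F_2$, it is the sum of $D(\gamma+\zeta)$ over all $\zeta$ supported in $E'$. If $|E'|\le d$, each of these $2^{|E'|}$ values equals $\alpha^J$. Hence $\Delta_\emptyset=\alpha^J$, and $\Delta_{E'}=0$ for $1\le|E'|\le d$. In \eqref{eq:expand}, the empty set thus contributes $u^I\alpha^J$, and every other nonzero term has degree at most $|I|-d-1$ in $u$.
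\end{proof}

\begin{lemma}[Logarithmically many queries]\label{lem:short}
There is a lookup scheme with $p=2$, with $O(\log n)$ queries and length $O(n^2\log n)$.
\end{lemma}

\begin{proof}
Let $s_0=n$ and $s_j=s_{j-1}-\lfloor s_{j-1}/9\rfloor-1$, and stop at the index $t$ with $s_t=0$. Since $s_j<\frac89s_{j-1}$, we have $t\le1+\log_{9/8}n$. Let $\Gamma$ be the set of tuples $\rho=(\rho_1,\dots,\rho_t)$ with $\rho_j\in\F_2^n\times\F_2^{n\times n}$, so that $\log|\Gamma|=t(n+n^2)$. For $1\le j\le t$, the query $\pi_{j,a}$ applies $\sigma_a$ to $\rho_j$ and leaves the other components unchanged. The query $\pi_{0,a}$ is the identity.

Given a table $g$, put $g_0=g$. We define by induction a function $g_j$ on $\F_2^n$ of degree at most $s_j$ that is determined by $g$ and $\rho_1,\dots,\rho_j$. Lemma~\ref{lem:stage}, applied to $g_{j-1}$ and $s_{j-1}$, gives a function $h^{(j)}$ that is determined by $g$ and $\rho_1,\dots,\rho_{j-1}$. Set
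\[
 g_j(a)=g_{j-1}(a)+h^{(j)}\bigl(\sigma_a(\rho_j)\bigr).
\]
The last function $g_t$ is a constant determined by $g$ and $\rho$, and
\[
 g(a)=g_t+\sum_{j=1}^th^{(j)}\bigl(\sigma_a(\rho_j)\bigr).
\]
Query $j\ge1$ contains $\rho_1,\dots,\rho_{j-1}$ and $\sigma_a(\rho_j)$, so the $j$th summand is a function of $g$ and this query. Query $0$ contains all of $\rho$, so it determines $g_t$. This is \eqref{eq:lookup} with $t+1$ queries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first strategy, apply Theorem~\ref{thm:reduction} to the scheme of Lemma~\ref{lem:few}, which has $k=4$ and $\log|\Gamma|=2^{O(\log^2n)}$. For the second, apply it to the scheme of Lemma~\ref{lem:short}. Then $k^3=O(\log^3n)$ and $n+\log(k|\Gamma|)=O(n^2\log n)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

At constant error, every Boolean function can be routed with $O(n)$ EPR pairs and quasi-polynomial messages, or with $O(n\log^3n)$ EPR pairs and nearly quadratic messages. Three questions remain.

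First, can a single strategy have $O(n)$ EPR pairs and polynomial messages? By Theorem~\ref{thm:reduction}, a lookup scheme with constantly many queries and polynomial length would give one. Such a scheme would be a retrieval protocol with constantly many servers and polylogarithmic communication, and the two-server case is posed as open in~\cite{bpp}. Second, is perfect recovery possible with $O(n)$ EPR pairs and subexponential messages? Third, how many qubits does an attack need in total? For the hardest functions, the answer now lies between $\Omega(n)$~\cite{bcs} and $O(n^2\log^4n)$.

\section*{Disclosure of AI use}

This paper was written by an AI model. Its proofs have not been formalized, and no numerical checks were run.

\begin{thebibliography}{99}

\bibitem{relating} R.~Allerstorfer, H.~Buhrman, A.~May, F.~Speelman and P.~Verduyn Lunel, \emph{Relating non-local quantum computation to information theoretic cryptography}, Quantum 8 (2024), 1387.

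\bibitem{ranklower} V.~R.~Asadi, E.~Culf and A.~May, \emph{Rank lower bounds on non-local quantum computation}, ITCS 2025.

\bibitem{cdqs} V.~R.~Asadi, K.~Kuroiwa, D.~Leung, A.~May, S.~Pasterski and C.~Waddell, \emph{Conditional disclosure of secrets with quantum resources}, Quantum 9 (2025), 1885.

\bibitem{bpp} M.~Ball, V.~Podolskii and M.~Prior, \emph{Quasipolynomial-size private simultaneous messages, improved PIR and LDC}, arXiv:2612.15483 (2026).

\bibitem{teleportation} C.~H.~Bennett, G.~Brassard, C.~Cr\'epeau, R.~Jozsa, A.~Peres and W.~K.~Wootters, \emph{Teleporting an unknown quantum state via dual classical and Einstein--Podolsky--Rosen channels}, Phys. Rev. Lett. 70 (1993), 1895.

\bibitem{bcs} A.~Bluhm, M.~Christandl and F.~Speelman, \emph{A single-qubit position verification protocol that is secure against multi-qubit attacks}, Nature Physics 18 (2022), 623--626.

\bibitem{robustlog} K.~Bogner, \emph{Robust logarithmic entanglement lower bound for $f$-routing}, arXiv:2608.05775 (2026).

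\bibitem{linear} K.~Bogner, \emph{Linear entanglement suffices for $f$-routing}, arXiv:2611.30947 (2026).

\bibitem{nogo} H.~Buhrman, N.~Chandran, S.~Fehr, R.~Gelles, V.~Goyal, R.~Ostrovsky and C.~Schaffner, \emph{Position-based quantum cryptography: impossibility and constructions}, SIAM J. Comput. 43 (2014), 150--178.

\bibitem{gardenhose} H.~Buhrman, S.~Fehr, C.~Schaffner and F.~Speelman, \emph{The garden-hose model}, ITCS 2013.

\bibitem{css} A.~R.~Calderbank and P.~W.~Shor, \emph{Good quantum error-correcting codes exist}, Phys. Rev. A 54 (1996), 1098.

\bibitem{cgmo} N.~Chandran, V.~Goyal, R.~Moriarty and R.~Ostrovsky, \emph{Position based cryptography}, CRYPTO 2009.

\bibitem{cookmertz} J.~Cook and I.~Mertz, \emph{Tree evaluation is in space $O(\log n\cdot\log\log n)$}, STOC 2024.

\bibitem{cdsrouting} A.~Hasegawa and R.~Mataraarachchi, \emph{New lower bounds for CDS and $f$-routing}, arXiv:2609.24291 (2026).

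\bibitem{catalytic} A.~Henzinger, E.~Pyne and S.~Ragavan, \emph{Catalytic tree evaluation from matching vectors}, arXiv:2602.14320 (2026).

\bibitem{tagging} A.~Kent, W.~J.~Munro and T.~P.~Spiller, \emph{Quantum tagging: authenticating location via quantum information and relativistic signaling constraints}, Phys. Rev. A 84 (2011), 012326.

\bibitem{lvw} T.~Liu, V.~Vaikuntanathan and H.~Wee, \emph{Conditional disclosure of secrets via non-linear reconstruction}, CRYPTO 2017.

\bibitem{cycle} A.~May, \emph{Conditional disclosure of secrets with polynomial randomness and quantum communication}, arXiv:2612.12420 (2026).

\end{thebibliography}

\end{document}
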